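\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Main}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Bb}{\overline{\mathcal{B}}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ov}{\overline}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title{Satake compactifications of Bruhat--Tits buildings:\\ a short proof of the comparison theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\noindent\textbf{Abstract:}
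An absolutely irreducible representation of a semisimple group over a local field gives rise to compactifications of the Bruhat--Tits building by gluing, by mapping to an analytic flag variety, and by mapping to a space of seminorms. R\'emy, Thuillier and Werner proved that they all coincide. We give a short proof which needs no prior knowledge of the boundary of any of them. It rests on the Iwasawa decomposition and on the fact that unipotent elements act triangularly on weight spaces.

\smallskip
\noindent\textbf{AMS classification:} 20E42, 51E24, 14L15, 14G22.
}

\tableofcontents

\section*{Introduction}

\textbf{1.} Let $G$ be a connected semisimple group over a non-Archimedean field $k$, and let $\rho:G\to\mathrm{GL}_V$ be an absolutely irreducible representation. There are three ways of using $\rho$ to compactify the building $\B(G,k)$.

The first, due to Werner \cite{Wer07}, compactifies one apartment by means of the weights of $\rho$ and glues copies of the result into a space $\Bb(G,k)_\rho$. The second, due to Berkovich \cite{Ber} for split groups and to R\'emy, Thuillier and Werner \cite{RTW1} in general, maps the building to the analytic flag variety of a type $t$ and yields a space $\Bb_t(G,k)$. The relevant type is the type $t(\rho)$ of the stabilizer of a highest weight line. The third follows Satake \cite{Sat}: one sends $\B(G,k)$ to the building of $\mathrm{PGL}_V$ and takes the closure in a compactification of the latter. One may use the canonical map $\underline\rho$ of \cite{RTW2} and the space $\X(V)$ of homothety classes of non-zero seminorms on $V$. One may also use one of Landvogt's maps $\rho_*$ \cite{Lan00} and the space $\Bb_\pi(\mathrm{PGL}_V,k)$, where $\pi$ is the type of the stabilizer of a line.

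We reprove the two main theorems of \cite{RTW2}, which compare these constructions. The contragredient of $\rho$ is denoted by $\check\rho$.

\begin{Main}\label{main1}
If $\rho$ is faithful, the identity map of $\B(G,k)$ extends to a $G(k)$-equivariant homeomorphism $\Bb(G,k)_\rho\to\Bb_{t(\rho)}(G,k)$.
\end{Main}

\begin{Main}\label{main2}
Let $k$ be a local field. The representation $\rho$ need not be faithful.
\begin{itemize}
\item[(i)] The map $\underline\rho$ extends to a $G(k)$-equivariant homeomorphism from $\Bb_{t(\check\rho)}(G,k)$ onto the closure of $\underline\rho(\B(G,k))$ in $\X(V)$.
\item[(ii)] Each Landvogt map $\rho_*$ extends to a $G(k)$-equivariant homeomorphism from $\Bb_{t(\rho)}(G,k)$ onto the closure of $\rho_*(\B(G,k))$ in $\Bb_\pi(\mathrm{PGL}_V,k)$.
\end{itemize}
\end{Main}

We also recover the complements found in \cite{RTW2}. If $k$ is not local, $\underline\rho$ still extends to a continuous injection. Reductive groups and projective representations are allowed. Finally, $t(\rho)$ can be replaced in Theorem \ref{main1} by a unique $k$-rational type.

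\para{2.} The proofs in \cite{RTW2} depend on the study of the boundary of $\Bb_t(G,k)$ carried out in \cite{RTW1}: its stratification, the description of its stabilizers, and the mixed Bruhat decomposition, by which any two points lie in one compactified apartment. In addition, the injectivity in Theorem \ref{main2} (i) is obtained by comparing stabilizers over an algebraic closure, after a study of base change through peaked points. A metric argument then shows that $\underline\rho$ respects apartments. The survey \cite{RTW3} gives an account of this theory. Charignon \cite{Char} constructs compactifications by fans for locally finite affine buildings, and Chanfi \cite{Chan} relies on that construction to describe the analytic compactifications for quasi-reductive groups.

None of these results is used below. From \cite{RTW1} we take only the map from the building to the flag variety, with its formula at \emph{interior} points.

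\para{3.} The proof has two steps. Let $E=V^\vee$, and let $\Ab$ be the closure of the image of an apartment under the map $x\mapsto[e^{\lambda(x)}]_\lambda$ to the simplex spanned by the weights of $V$. The first step (Proposition \ref{key}) concerns any equivariant map $\B(G,k)\to\X(E)$ which, on the apartment, rescales fixed norms on the weight spaces. We show by linear algebra that the fibres of the resulting map $G(k)\times\Ab\to\X(E)$ are exactly the classes of Werner's gluing relation. The second step (Proposition \ref{gauss}) is a single computation with Gauss norms. It shows that the canonical map is of this kind, and that it factors as
$$G(k)\times\Ab\longrightarrow\Par_{t(\rho)}(G)^\an\longrightarrow\X(E).$$
The first arrow is then forced to have the same fibres as the composite, and both theorems follow.

Several ingredients are borrowed. The simplex model is standard toric geometry \cite[4.2]{Ful}; Werner identified her fan with the normal fan of the weight polytope in \cite{Wer11}, and treated the seminorm compactification for $\mathrm{PGL}_V$ in \cite{Wer04}. Lemma \ref{iwasawa} is proved by the argument of Bruhat and Tits for the Iwasawa decomposition \cite[7.3]{BT72}; stronger decompositions at boundary points are in \cite{Lan96} and \cite{Wer07}. Lemma \ref{easy} is the continuity argument of \cite[(5.3)]{RTW2}, and extending Gauss norms by continuity is the method of \cite{RTW1}. Reading off the root factors of a unipotent element from its action on weight vectors is a classical device for Chevalley groups \cite{Ste}. Our contribution is the direct proof of Proposition \ref{key}, and the observation that, together with Proposition \ref{gauss}, it makes the boundary theory unnecessary.

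\para{Conventions.} The field $k$ is complete for a non-trivial non-Archimedean absolute value, and is local only when we say so. Like \cite{RTW2}, we assume that the building of $G$ exists functorially in the ground field \cite[1.3.4]{RTW1}; this is automatic over a local field. Seminorms are ultrametric. Throughout, $E=V^\vee$ and $\B=\B(G,k)$.

\para{Structure of the paper.} Section 1 states the definitions and the facts that we quote. Section 2 contains the first step. Section 3 contains the second step and the proofs of Theorems \ref{main1} and \ref{main2} (i). Section 4 deals with Landvogt maps and rational types.

\section{Buildings, seminorms and flag varieties}

\noindent\textbf{(1.1)} Fix a maximal split torus $S$ of $G$. Let $N$ be the group of $k$-points of its normalizer, $W$ the Weyl group and $\Phi$ the set of non-divisible roots. For $\alpha\in\Phi$, let $U_\alpha$ be the group of $k$-points of the root group. Fix a system $\Phi^+$ of positive roots, and let $U$ be generated by the $U_\alpha$ with $\alpha\in\Phi^+$. We choose an origin in the apartment $A$ of $S$. Characters of $S$ then become linear forms on $A$, with $\chi(sx)=\chi(x)+\log|\chi(s)|$ for $s\in S(k)$. The set of points of $A$ fixed by $g\in G(k)$ is written $A^g$.

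We use the following standard facts; see \cite[\S 21]{Bor} for (a) and \cite[6.1, 6.2, 7.4]{BT72} for (c) and (d).
\begin{itemize}
\item[(a)] $G(k)=UNU$, and $U=\prod_{\alpha\in\Phi^+}U_\alpha$ for any order of the factors.
\item[(b)] If $u\in U_\alpha$ and if $f$ is a vector of weight $\chi$ in a representation of $G$, then $uf-f$ is a sum of vectors of weights $\chi+j\alpha$ with $j\geqslant1$.
\item[(c)] Any $u\in U_\alpha-\{1\}$ can be written $u=u'mu''$ with $m\in N$ and $u',u''\in U_{-\alpha}$. For some $r\in\R$ we have $A^u=\{\alpha\geqslant r\}$ and $A^{u'}=A^{u''}=\{\alpha\leqslant r\}$.
\item[(d)] The stabilizer $K\subset G(k)$ of the origin satisfies $\B=K\cdot A$. It is compact if $k$ is local.
\end{itemize}

\para{(1.2)} The space $\X(E)$ carries the quotient of the topology of pointwise convergence. Given a basis $(e_i)$ of $E$, the normalization $\max_ip(e_i)=1$ identifies it with a subspace of $\R^E$, so it is Hausdorff. Normalized seminorms are $1$-Lipschitz for the sup norm, so the action $(g,p)\mapsto p\circ g^{-1}$ of $\mathrm{GL}_E(k)$ on $\X(E)$ is continuous.

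Let $\Pp(E)=\mathrm{Proj}(\mathrm{Sym}\,E)$ be the scheme of lines in $V$. Its analytification is the quotient of the space of multiplicative seminorms on the $k$-algebra $\mathrm{Sym}\,E$ which are non-zero on $E$. Two of them are identified if, for some $r>0$, they differ by the factor $r^n$ in each degree $n$. Restriction to $E$ is a continuous equivariant map $\tau:\Pp(E)^\an\to\X(E)$.

\para{(1.3)} Let $\Par_t(G)$ be the variety of parabolic subgroups of type $t$. Over a separable closure $k^s$, a Borel subgroup stabilizes exactly one line $L$ of $V\otimes k^s$, and no other line over a larger field \cite[II.2]{Jan}. Hence there is a parabolic subgroup $P$ over $k^s$ such that $P(F)$ is the stabilizer of $L$ in $G(F)$ for every algebraically closed field $F\supset k^s$. By definition, $t(\rho)$ is the type of $P$. The morphism $gPg^{-1}\mapsto gL$ sends a parabolic subgroup to its only stable line. It is therefore Galois equivariant, and descends to a $G$-equivariant $k$-morphism
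$$\iota:\Par_{t(\rho)}(G)\longrightarrow\Pp(E).$$
This morphism is injective on points with values in any field, hence on analytic spaces. As these are compact, $\iota$ identifies $\Par_{t(\rho)}(G)^\an$ topologically with a closed subspace of $\Pp(E)^\an$.

\para{(1.4)} In \cite[2.4]{RTW1} a $G(k)$-equivariant map $\vartheta_t:\B\to\Par_t(G)^\an$ is defined for every type $t$. It is obtained by projection from the map $\vartheta_\varnothing$ to the variety of Borel subgroups, and it can be computed after any non-Archimedean extension of $k$. Let $\Ab_t$ be the closure of $\vartheta_t(A)$. By definition, $\Bb_t(G,k)$ is the set $G(k)\cdot\Ab_t$, topologized as a quotient of $G(k)\times\Ab_t$. The canonical map of \cite{RTW2} for the representation $\check\rho$ is
$$\underline{\check\rho}=\tau\circ\iota\circ\vartheta_{t(\rho)}:\B\longrightarrow\X(E).$$

On $A$, the map $\vartheta_\varnothing$ is given as follows. Let $k'/k$ be a finite Galois extension splitting $G$. The functorial embedding of $\B$ in $\B(G,k')$ sends $A$ into the apartment of a split maximal torus $T\supset S_{k'}$, by an affine map whose linear part comes from this inclusion (\cite{Rou}; see also \cite[\S 1]{Chan}). Let $B\supset T$ be a Borel subgroup of $G_{k'}$, and let $\Omega=\mathrm{Spec}\,k'[(\xi_\beta)]$ be the unipotent radical of the opposite one. Here $\beta$ runs over the roots of $T$ in $\Omega$, and $\xi_\beta(s\omega s^{-1})=\beta(s)\xi_\beta(\omega)$. There are constants $r_\beta>0$ such that, for all $x\in A$, the point $\vartheta_\varnothing(x)$ is the image under $\omega\mapsto\omega B\omega^{-1}$ of the Gauss norm
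\begin{equation}\label{theta}
\sum_\nu b_\nu\xi^\nu\longmapsto\max_\nu|b_\nu|\prod_\beta\bigl(r_\beta e^{\beta(x)}\bigr)^{\nu_\beta}.
\end{equation}
This is the formula for split groups of \cite[2.4]{RTW1}. The constants $r_\beta$ account for the position of our origin, and $\beta(x)$ stands for $\beta_{|S}(x)$.

\section{Gluings and seminorms}

\noindent\textbf{(2.1)} Let $\Lambda$ be the set of weights of $S$ in $V$. We map $A$ to a compact simplex by
$$c:A\longrightarrow\Sigma=(\R_{\geqslant0}^\Lambda-\{0\})/\R_{>0},\qquad x\longmapsto[e^{\lambda(x)}]_{\lambda\in\Lambda},$$
and we let $\Ab$ be the closure of $c(A)$. Translations of $A$ rescale the coordinates and $W$ permutes them. Hence the translations and the group $N$ act continuously on $\Ab$.

For $a\in\Ab$, let $P_a$ be the subgroup of $G(k)$ generated by the stabilizer $N_a$ of $a$ in $N$ and by all elements $u$ of the groups $U_\alpha$ such that $a\in\ov{c(A^u)}$. Clearly $nP_an^{-1}=P_{na}$ for $n\in N$. We define $\Bb_\rho$ as the topological quotient of $G(k)\times\Ab$ by the equivalence relation generated by
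$$(g,a)\sim(h,b)\iff\text{there is }n\in N\text{ with }b=na\text{ and }g^{-1}hn\in P_a.$$
This is only a change of coordinates in Werner's construction.

\begin{Lemma}\label{model}
If $\rho$ is faithful, then $\Bb_\rho=\Bb(G,k)_\rho$.
\end{Lemma}

\begin{proof}
We recall the definitions from \cite[\S\S 2--3]{Wer07} and \cite[3.1]{Wer11}. For $\lambda\in\Lambda$, put $C_\lambda=\{x\in A:\lambda(x)\geqslant\mu(x)\text{ for all }\mu\in\Lambda\}$. Werner's fan consists of the faces $C$ of the cones $C_\lambda$, where $\lambda$ is the highest weight for some basis of $\Phi$. Her compactified apartment is the compact metrizable space $\bigsqcup_CA/\langle C\rangle$, in which $A$ is dense. For a face $C$ of $C_\lambda$, put $\Lambda_C=\{\mu\in\Lambda:\mu=\lambda\text{ on }C\}$. A sequence $(x_i)$ in $A$ tends to $x+\langle C\rangle$ if and only if $x_i\to x$ modulo $\langle C\rangle$ and $(\lambda-\mu)(x_i)\to+\infty$ for all $\mu\notin\Lambda_C$.

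In that case $c(x_i)$ tends to the point with coordinates $e^{\mu(x)}$ for $\mu\in\Lambda_C$ and $0$ elsewhere. So $c$ extends to a continuous map from Werner's space onto $\Ab$. The support $\Lambda_C$ determines $C=\bigcap_{\mu\in\Lambda_C}C_\mu$. The non-zero coordinates determine $x$ modulo $\langle C\rangle$, since this subspace is defined by the equations $\mu=\lambda$, $\mu\in\Lambda_C$. The extension is thus a homeomorphism, and it is $N$-equivariant by density.

Werner's groups $P_a$ and her gluing relation are defined as above, with one difference: an element $u$ with $A^u=\{\alpha\geqslant r\}$ is admitted when $a$ lies in the closure of $\{\alpha\geqslant r-\varepsilon\}$ for all $\varepsilon>0$. Translating $a$ by vectors tending to $0$ shows that this is equivalent to our condition.
\end{proof}

\para{(2.2)} In (c), the two half-spaces cover $A$, so the closures of their images cover $\Ab$. Hence, for all $a\in\Ab$ and $u\in U_\alpha$:
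\begin{equation}\label{dich}
\text{if }u\notin P_a,\text{ then }u=u'mu''\text{ with }m\in N\text{ and }u',u''\in U_{-\alpha}\cap P_a.
\end{equation}

\begin{Lemma}\label{iwasawa}
For every $a\in\Ab$ we have $G(k)=UNP_a$.
\end{Lemma}

\begin{proof}
The set $UNP_a$ is stable under left multiplication by $U$ and by the $k$-points of the centralizer of $S$. By (a), it suffices to show that it is also stable under any $n_\alpha\in N$ lifting the reflection in a simple root $\alpha$. This reflection permutes $\Phi^+-\{\alpha\}$, so (a) gives $n_\alpha U\subset UU_{-\alpha}n_\alpha$. We are reduced to checking that $U_{-\alpha}n\subset UNP_a$ for $n\in N$. Now (\ref{dich}) at the point $na$ gives $U_{-\alpha}\subset U_\alpha NP_{na}$, and $P_{na}n=nP_a$.
\end{proof}

\begin{Lemma}\label{easy}
Let $G(k)$ act by homeomorphisms on a Hausdorff space $Y$. Let $\psi:\B\to Y$ be equivariant, and suppose that $\psi_{|A}=\ov\psi\circ c$ with $\ov\psi:\Ab\to Y$ continuous. Then $\ov\psi$ is $N$-equivariant and $P_a$ fixes $\ov\psi(a)$. Consequently $(g,a)\sim(h,b)$ implies $g\ov\psi(a)=h\ov\psi(b)$.
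\end{Lemma}

\begin{proof}
For $n\in N$, the identity $\ov\psi(na)=n\ov\psi(a)$ holds on $c(A)$. For $u\in U_\alpha$, the identity $u\ov\psi(a)=\ov\psi(a)$ holds on $c(A^u)$. Both pass to the closure.
\end{proof}

\para{(2.3)} Write $E=\bigoplus_{\lambda\in\Lambda}E^\lambda$, where $E^\lambda$ is dual to the weight space $V_\lambda$. The components of $f\in E$ are denoted by $f_\lambda$.

\begin{Def}
A $G(k)$-equivariant map $\varphi:\B\to\X(E)$ is \emph{graded} if there are norms $\|\cdot\|$ on the spaces $E^\lambda$ such that, for all $x\in A$, the point $\varphi(x)$ is the class of $f\mapsto\max_\lambda e^{\lambda(x)}\|f_\lambda\|$. For $a=[a_\lambda]\in\Ab$, we then let $\ov\varphi(a)$ be the class of $f\mapsto\max_\lambda a_\lambda\|f_\lambda\|$.
\end{Def}

The map $\ov\varphi:\Ab\to\X(E)$ is visibly continuous and injective, and Lemma \ref{easy} applies to it.

\begin{Prop}\label{key}
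If $\varphi$ is graded, then $g\ov\varphi(a)=h\ov\varphi(b)$ if and only if $(g,a)\sim(h,b)$.
\end{Prop}

\begin{proof}
One implication is Lemma \ref{easy}. Suppose that $g\ov\varphi(a)=h\ov\varphi(b)$. By Lemma \ref{iwasawa} we have $h^{-1}g\in unP_a$ with $u\in U$ and $n\in N$, so that
$$u\,\ov\varphi(na)=\ov\varphi(b).$$
It is enough to prove that $na=b$ and $u\in P_b$, for then $g^{-1}hn\in P_a\,n^{-1}u^{-1}n=P_a$. Choose seminorms $p$ and $q$ representing $\ov\varphi(na)$ and $\ov\varphi(b)$, scaled so that $q(uf)=p(f)$ for all $f\in E$. The value of $p$ or $q$ at a vector is the maximum of its values at the weight components.

\smallskip
\emph{First step --- We have $na=b$.} By (b), a weight vector $f$ is one of the weight components of $uf$, and also of $u^{-1}f$. Thus
$$q(f)\leqslant q(uf)=p(f)\leqslant p(u^{-1}f)=q(f).$$
It follows that $p=q$. Hence $na=b$, and $u$ preserves $p$.

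\smallskip
\emph{Second step --- The root factors of $u$ preserve $p$.} The roots in $\Phi^+$ are pairwise non-proportional and lie in an open half-space. Removing extremal rays one at a time, we can number them $\alpha_1,\dots,\alpha_d$ so that no $\alpha_i$ lies in the convex cone spanned by the later ones. Write $u=u_d\cdots u_1$ with $u_i\in U_{\alpha_i}$.

Assume inductively that $v=u_d\cdots u_i$ preserves $p$, and let $f$ have weight $\chi$. By (b), the weights occurring in $u_if$ lie in $\chi+\mathbb N\alpha_i$. Those occurring in $vf-u_if$ have the form $\chi+\sum_{l\geqslant i}j_l\alpha_l$, with all $j_l\geqslant0$ and $j_l>0$ for some $l>i$. By our numbering, they do not lie in $\chi+\mathbb N\alpha_i$. So $u_if$ is a sum of weight components of $vf$, and
$$p(u_if)\leqslant p(vf)=p(f).$$
By decomposing into weight vectors, we get $p(u_if)\leqslant p(f)$ for all $f\in E$. The same inequality holds for $u_i^{-1}$, which acts on $E$ as the finite sum $\sum_{j\geqslant0}(1-u_i)^j$. Thus $u_i$ preserves $p$, and so does $vu_i^{-1}=u_d\cdots u_{i+1}$.

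\smallskip
\emph{Third step --- Each $u_i$ lies in $P_b$.} Otherwise (\ref{dich}) gives $u_i=u'mu''$ with $u',u''\in P_b$ and $m\in N$. As $u_i$, $u'$ and $u''$ fix $\ov\varphi(b)$, so does $m$. Since $\ov\varphi$ is injective and $N$-equivariant, $m\in N_b$. Then $u_i\in P_b$, a contradiction.
\end{proof}

\begin{Cor}\label{embed}
If $\varphi$ is graded, then $(g,a)\mapsto g\ov\varphi(a)$ induces a continuous equivariant injection $\Bb_\rho\to\X(E)$. If $k$ is local, then $\Bb_\rho$ is compact and this injection is a homeomorphism onto the closure of $\varphi(\B)$.
\end{Cor}

\begin{proof}
The first assertion follows from the proposition and (1.2). Let $k$ be local. By (d), the set $K\cdot\ov\varphi(\Ab)$ is compact and contains $\varphi(\B)$ as a dense subset, so it is the closure of $\varphi(\B)$. In particular it is $G(k)$-stable, and is therefore the whole image of $\Bb_\rho$. By injectivity, the compact space $K\times\Ab$ maps onto $\Bb_\rho$. Since $\X(E)$ is Hausdorff, the result follows.
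\end{proof}

\section{The Satake map coming from Berkovich theory}

In this section $t=t(\rho)$. This type need not be $k$-rational.

\para{(3.1)} We compute $\iota\circ\vartheta_t$ on the apartment.

\begin{Prop}\label{gauss}
The map $\underline{\check\rho}$ is graded, and there is a continuous map $\ov\vartheta:\Ab\to\Par_t(G)^\an$ such that $\ov\vartheta\circ c$ is the restriction of $\vartheta_t$ to $A$.
\end{Prop}

\begin{proof}
We use the notation of (1.4). Let $\ell$ span the $B$-stable line of $V\otimes k'$, and let $\kappa$ be its weight under $S$. View $f\in\mathrm{Sym}\,E$ as a polynomial function on $V$. Its pull-back under
$$\Omega\times\mathbb A^1\longrightarrow V\otimes k',\qquad(\omega,\eta)\longmapsto\eta\,\omega\ell$$
is a polynomial $f^*\in k'[(\xi_\beta),\eta]$. For $x\in A$ and $r>0$, let $|f|_{x,r}$ be the Gauss norm of $f^*$ with radii $r_\beta e^{\beta(x)}$ for the $\xi_\beta$ and $re^{\kappa(x)}$ for $\eta$. Since $\omega\ell$ spans the stable line of $\omega B\omega^{-1}$, formula (\ref{theta}) says that this multiplicative seminorm represents $\iota\vartheta_t(x)$.

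Put $\|f\|=|f|_{0,1}$. This is a norm on $E$. Indeed, a linear form $f$ with $f^*=0$ vanishes on $\Omega B\ell$, hence on the orbit $G\ell$ by density of the big cell, hence on $V$ by absolute irreducibility.

Write $f=\sum f_{n,\mu}$, where $f_{n,\mu}$ is homogeneous of degree $n$ and satisfies $f_{n,\mu}(sv)=\mu(s)f_{n,\mu}(v)$ for $s\in S$. The above morphism is $S$-equivariant for the action $s(\omega,\eta)=(s\omega s^{-1},\kappa(s)\eta)$. So $f_{n,\mu}^*$ involves only monomials $\xi^\nu\eta^n$ with $n\kappa+\sum\nu_\beta\beta_{|S}=\mu$. In particular the polynomials $f_{n,\mu}^*$ have no monomial in common, and
\begin{equation}\label{formula}
|f|_{x,r}=\max_{n,\mu}\,r^ne^{\mu(x)}\|f_{n,\mu}\|.
\end{equation}
In degree one, this says that $\underline{\check\rho}$ is graded.

For each pair $(n,\mu)$ occurring in $\mathrm{Sym}\,E$, fix an expression $\mu=\lambda_1+\dots+\lambda_n$ with $\lambda_i\in\Lambda$. For $a\in\Ab$, normalized by $\max_\lambda a_\lambda=1$, put
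$$|f|_a=\max_{n,\mu}\,a_{\lambda_1}\cdots a_{\lambda_n}\|f_{n,\mu}\|.$$
This is continuous in $a$. For $a=c(x)$ it equals $|f|_{x,r}$ with $r^{-1}=\max_\lambda e^{\lambda(x)}$, by (\ref{formula}). By density, $|\cdot|_a$ is a multiplicative seminorm for every $a$, and it is non-zero on $E$. We obtain a continuous map $\Ab\to\Pp(E)^\an$ sending $c(x)$ to $\iota\vartheta_t(x)$. By density again, its image lies in the closed subspace $\Par_t(G)^\an$ of (1.3).
\end{proof}

\para{(3.2)} The two steps can now be put together.

\begin{Thm}\label{all}
\begin{itemize}
\item[(i)] The map $(g,a)\mapsto g\ov\vartheta(a)$ induces a $G(k)$-equivariant homeomorphism $\Bb_\rho\to\Bb_t(G,k)$.
\item[(ii)] Every graded map $\varphi:\B\to\X(E)$ is the composite of $\vartheta_t$ and of a continuous equivariant injection $\Bb_t(G,k)\to\X(E)$. If $k$ is local, this injection is a homeomorphism onto the closure of $\varphi(\B)$.
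\end{itemize}
\end{Thm}

\begin{proof}
For the graded map $\varphi=\underline{\check\rho}$ we have $\ov\varphi=\tau\circ\iota\circ\ov\vartheta$. Hence $\ov\vartheta$ is injective, and by compactness it is a homeomorphism from $\Ab$ onto $\Ab_t$. Lemma \ref{easy}, the equivariance of $\tau\circ\iota$ and Proposition \ref{key} give in turn
$$(g,a)\sim(h,b)\ \Longrightarrow\ g\ov\vartheta(a)=h\ov\vartheta(b)\ \Longrightarrow\ g\ov\varphi(a)=h\ov\varphi(b)\ \Longrightarrow\ (g,a)\sim(h,b).$$
Thus $\Bb_\rho$ and $\Bb_t(G,k)$ are the same topological quotient of $G(k)\times\Ab$. This proves (i), and (ii) follows from Corollary \ref{embed}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2} (i)]
The homeomorphism in (i) sends the class of $(g,c(x))$ to $\vartheta_t(gx)$. With Lemma \ref{model}, this gives Theorem \ref{main1}. Applying (ii) to $\underline{\check\rho}$ and exchanging $\rho$ and $\check\rho$ gives Theorem \ref{main2} (i). It also shows that $\underline\rho$ extends to a continuous injection when $k$ is not local.
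\end{proof}

\begin{Rk}
If $k$ is discretely valued, each norm $\|\cdot\|$ on $E^\lambda$ has an orthogonal basis \cite{BT84}. Formula (\ref{formula}) then shows that $\underline{\check\rho}$ sends $A$ into an apartment of the building of $\mathrm{PGL}_E$. This recovers \cite[Propositions 4.7 and 4.9]{RTW2}.
\end{Rk}

\para{(3.3)} Let us allow $G$ to be reductive, with its reduced building, and $\rho$ to be an absolutely irreducible projective representation. Let $\widetilde G$ be the simply connected cover of the derived group. It has the same building, apartments, flag varieties and maps $\vartheta_t$ as $G$, and $\rho$ lifts to a linear representation of $\widetilde G$. So $\Bb_t(\widetilde G,k)$ and $\Bb_t(G,k)$ are the same subset of $\Par_t(G)^\an$, and the continuous map $\tau\circ\iota$ is injective on it. If $k$ is local, their topologies agree too: the identity map is continuous from the first space, which is compact, to the second, which is Hausdorff. Theorem \ref{main2} for $G$ therefore follows from Theorem \ref{main2} for $\widetilde G$, equivariance under $G(k)$ being automatic by density of the building.

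\section{Landvogt maps and rational types}

\noindent\textbf{(4.1)} In this paragraph $k$ is local. As $G$ is semisimple, $\rho$ takes its values in $\mathrm{SL}_V$, and by (3.3) we may replace $\mathrm{PGL}_V$ with $\mathrm{SL}_V$. A Landvogt map $\rho_*:\B\to\B(\mathrm{SL}_V,k)$ is $G(k)$-equivariant. It sends $A$ into the apartment of a maximal split torus $T'\supset\rho(S)$, by an affine map whose linear part is induced by $\rho$ \cite{Lan00}. We use nothing else about it.

\begin{proof}[Proof of Theorem \ref{main2} (ii)]
Let $\gamma:\B(\mathrm{SL}_V,k)\to\X(E)$ be the equivariant identification of the building with the set of classes of norms on $E$ \cite{GI,BT84}. Let $(v_i)$ be a basis of $V$ made of eigenvectors of $T'$, with characters $\chi_i$. Taking $\rho_*(0)$ as the origin of the apartment of $T'$, there are constants $b_i>0$ such that $\gamma$ sends a point $y$ of this apartment to the class of
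$$f\longmapsto\max_i\,b_ie^{\chi_i(y)}|f(v_i)|.$$
So $\gamma$ is graded for the standard representation of $\mathrm{SL}_V$, whose type is $\pi$. Grouping the indices $i$ according to the weight $\chi_i\circ\rho_{|S}$, we see that $\gamma\circ\rho_*$ is graded for $\rho$.

Apply Theorem \ref{all} (ii) to both maps. The first identifies $\Bb_\pi(\mathrm{SL}_V,k)$ with a closed subspace of $\X(E)$. The second identifies $\Bb_{t(\rho)}(G,k)$ with the closure of $\gamma\rho_*(\B)$, which lies in that subspace.
\end{proof}

\para{(4.2)} We finish with the form of Theorem \ref{main1} stated in \cite[Theorem 2.1]{RTW2}. Let $\Delta$ be the basis of $\Phi^+$ and $\lambda_0\in\Lambda$ the highest weight. Let $Z(\rho)$ be the set of roots in $\Delta$ orthogonal to $\lambda_0$. For $Z\subset\Delta$, let $Q_Z$ be the corresponding standard parabolic $k$-subgroup, $t_Z$ its type, and $W_Z\subset W$ the subgroup generated by the reflections in $Z$. The $t_Z$ are exactly the $k$-rational types.

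\begin{Prop}
Let $\rho$ be faithful. Then $\Bb(G,k)_\rho$ and $\Bb_{t_Z}(G,k)$ are isomorphic as compactifications of $\B$ if and only if $Z=Z(\rho)$.
\end{Prop}

\begin{proof}
The stabilizer of $\lambda_0$ in $W$ is $W_{Z(\rho)}$. On the translate by $w\in W$ of the open dominant chamber, $w\lambda_0$ is the only maximal weight. So $C_{\lambda_0}$ is the union of the $W_{Z(\rho)}$-translates of the closed dominant chamber, and the fan depends only on $Z(\rho)$. By the proof of Lemma \ref{model}, we have $\Bb_\sigma\cong\Bb_\rho$ for every absolutely irreducible $\sigma$ with $Z(\sigma)=Z(\rho)$. Conversely, the compactification $\Bb_\sigma$ determines $Z(\sigma)$. Indeed, a ray of $A$ with regular dominant direction converges to the vertex of the simplex indexed by the highest weight, and the stabilizer of this vertex in $N$ is the preimage of $W_{Z(\sigma)}$.

By Theorem \ref{all} (i), it remains to find, for each $Z$, an absolutely irreducible $k$-representation $\sigma$ with $t(\sigma)=t_Z$ and $Z(\sigma)=Z$. The line $\det\mathrm{Lie}(Q_Z)$ in the exterior algebra of $\mathrm{Lie}(G)$ generates a highest weight module. Over $k^s$ this module has a unique maximal proper submodule, which is therefore defined over $k$. Let $\sigma$ be the quotient. Its highest weight is the sum of the roots of the unipotent radical of $Q_Z$, counted with multiplicities. In both the absolute and the relative root system, the simple roots orthogonal to this sum are exactly those of the Levi factor of $Q_Z$.
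\end{proof}

\end{document}
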